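\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\MM}{\mathbb M}
\newcommand{\LL}{\mathbb L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fg}{\mathfrak g}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\pr}{pr}
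\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{\bf Curves of given gonality on abelian varieties\\
and a Question of Naranjo and Pirola}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{intro}

All varieties are defined over $\CC$. Unless it is given as a subvariety, a curve is smooth, projective and connected. Its {\it gonality} is the least degree of a map onto $\PP^1$. We write $JC$ for the Jacobian of $C$ and $\mathcal A_g$ for the moduli space of principally polarized abelian varieties of dimension $g$. We always assume $g\ge 3$.

Let $Z\subset\mathcal A_g$ be an irreducible subvariety. A member $A$ of $Z$ is {\it very general} if it is generic over a countable algebraically closed field of definition of $Z$. We call $Z$ {\it Hodge generic} if the Mumford--Tate group of $A$ is ${\rm GSp}_{2g}$, that is, if $Z$ lies in no proper special subvariety. Then $\End(A)=\ZZ$, and every curve in $A$ generates $A$.

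The basic example is the locus of Jacobians of $k$-gonal curves, where $g\ge 2k-2$. It has dimension
$$2g+2k-5,$$
see \cite{AC}. It is Hodge generic, because its closure contains the hyperelliptic locus, whose monodromy is Zariski dense in $\Sp_{2g}$ \cite{AC0}. Each of its members contains a $k$-gonal curve.

The purpose of this paper is to prove a converse. For $k\ne 3,4$, a Hodge generic family of dimension $2g+2k-5$ whose members contain $k$-gonal curves is the family of $k$-gonal Jacobians, up to isogeny. For $k=3,4$ the only other possibility is an explicit family of Prym varieties. Nothing is assumed about the genus or the singularities of the curves. For $k=2$ the hypothesis of Hodge genericity is not needed, and we settle the case left open in \cite{NP}.

Section \ref{question} reviews the earlier results and states ours. In Section \ref{covers} we replace a pencil by a Galois cover of the line and describe its deformations. Section \ref{periods} derives three rank estimates from the Ax--Schanuel theorem. We use them in Section \ref{maximal} to characterize the Prym varieties of Weyl group covers by their number of moduli (Theorem \ref{weyl}). The results on gonality are deduced in Section \ref{gonal}.

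\section{The Question of Naranjo and Pirola}
\label{question}

Pirola \cite{P} proved that a very general abelian variety of dimension $\ge3$ contains no hyperelliptic curve. Higher gonalities on very general abelian varieties were treated by Alzati--Pirola \cite{AP}, Voisin \cite{V} and Martin \cite{Ma}. For proper subvarieties of $\mathcal A_g$ the closest results are those of Naranjo and Pirola.

\begin{theorem}
\label{np}
(a) If the very general member of $Z\subset\mathcal A_g$ is a quotient of a hyperelliptic Jacobian, then $\dim Z\le 2g-1$.

(b) If $g\ge5$ and an irreducible subvariety of $\mathcal M_g$ of dimension $2g-1$ has this property, then it is the hyperelliptic locus or it is contained in the trigonal locus.

(c) If $D$ is a very general hyperelliptic or $k$-gonal curve of genus $g\ge4$ and $JC\to JD$ is an isogeny, then $C\simeq D$ and the isogeny is multiplication by an integer.
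\end{theorem}

\begin{proof}
See \cite{NP}, Theorems 1.4, 1.6, 1.1 and 1.3.
\end{proof}

They ask, after Theorem 1.4 of \cite{NP}:

\begin{question}
How large can $Z\subset\mathcal A_g$ be if its very general member is a quotient of the Jacobian of a curve of gonality $k$?
\end{question}

Already for $k=2$, Theorem \ref{np} does not determine the families of maximal dimension, and it leaves the trigonal case of (b) undecided. Our main results are the following two classifications.

\begin{theorem}
\label{main}
Let $Z\subset\mathcal A_g$ be Hodge generic, with very general member $A$. Let $f:C\to A$ be a nonconstant map from a curve which has a map of degree $k\ge2$ onto $\PP^1$. Suppose that $\dim Z\ge 2g+2k-5$. Then equality holds, and we are in one of the following cases.

(i) $A$ is isogenous to $JC'$, where $C'$ is a very general $k$-sheeted cover of $\PP^1$ of genus $g$. A nonzero multiple of $f$ factors through a map $C\to C'$.

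(ii) $k=3$ or $4$, and $A$ is isogenous to the Prym variety of a double cover, branched at two points, of a three-sheeted cover $D\to\PP^1$ of genus $g$. If $k=3$, each of the two points is the unramified point of a ramified fibre of $D\to\PP^1$.
\end{theorem}

\begin{theorem}
\label{hyp}
Let $Z\subset\mathcal A_g$ be any irreducible subvariety of dimension $2g-1$ whose very general member $A$ is a quotient of a hyperelliptic Jacobian. Then $A$ is isogenous to a very general hyperelliptic Jacobian. For $g\ge4$, the only closed irreducible subvariety of $\mathcal M_g$ of dimension $2g-1$ with this property is the hyperelliptic locus.
\end{theorem}

\begin{corollary}
\label{cor}
Let $k\ge5$, $g\ge 2k-2$, and let $D$ be a very general $k$-gonal curve of genus $g$. The irreducible curves in $JD$ whose normalization has gonality $\le k$ are exactly the translates of the images of $D\subset JD$ under multiplication by nonzero integers. This applies in particular to a very general curve of even genus $g\ge8$, with $k=g/2+1$.
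\end{corollary}

\begin{remark}
The covers in case (ii) depend on $2g+2k-5$ parameters, and their Prym varieties contain curves of gonality $\le k$. For $k=4$ this is the ramified trigonal construction, see \cite{LO}. We do not determine for which $g$ these two Prym maps are generically finite. For $k\ge3$ we also say nothing about subvarieties which are not Hodge generic.
\end{remark}

\section{Galois covers and their deformations}
\label{covers}

\begin{definition}
A {\it datum of rank $r$} on an abelian variety $A$ consists of a Galois cover $\pi:X\to\PP^1$ with group $G$, a rational representation $M$ of $G$ of dimension $r\ge1$ with $M^G=0$, and a $G$-equivariant map
$$x:X\to A\otimes M_{\ZZ}\simeq A^r .$$
Here $M_\ZZ$ is a $G$-stable lattice. We require that $x$ {\it generates}: its image lies in no translate of a proper abelian subvariety.

The datum is {\it primitive} if $G$ acts faithfully on $M$ and the following holds. Let $p_1,p_2:\Gamma\to X$ be nonconstant maps from a curve, and let $\gamma\in{\rm GL}(M)$. If $xp_2=\gamma xp_1$ in $\Hom(J\Gamma,A)\otimes M$, then $\pi p_1=\pi p_2$.
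\end{definition}

\begin{lemma}
\label{primitive}
Let $\End(A)=\ZZ$ and let $(X_0,G_0,M,x_0)$ be a datum on $A$. There are a primitive datum $(X,G,M,x)$, a homomorphism $G_0\to G$ compatible with the actions on $M$, and an equivariant surjection $X_0\to X$, under which $x$ pulls back to a translate of a multiple of $x_0$.
\end{lemma}

\begin{proof}
The image of $nx_0$ has geometric genus $\ge2$. So the degree of $nx_0$ onto its image is bounded independently of $n$. Choose $n$ for which it is maximal, and let $x:X\to A\otimes M_\ZZ$ be the normalization of the image. All nonzero multiples of $x$ are then birational onto their images. The same is true of the composites of $x$ with isogenies.

Let $G$ be the group of all $\gamma\in{\rm GL}(M)$ such that $\gamma x=x\sigma$ in $\Hom(JX,A)\otimes M$ for some $\sigma\in{\rm Aut}(X)$. Since $x$ generates, $\sigma$ determines $\gamma$, so $G$ is finite. Also $\gamma$ determines $\sigma$. Indeed, if $x\sigma=x+c$, then $c$ is torsion because $\sigma$ has finite order, and $\sigma=1$ by birationality. Thus $G$ acts faithfully on $X$. The group $G_0$ maps to $G$, whence $X/G\simeq\PP^1$ and $M^G=0$. Averaging over $G$ makes a translate of a multiple of $x$ equivariant.

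Finally, suppose $xp_2=\gamma xp_1$. For suitable $m$ and $c$ we have $mxp_2=m\gamma xp_1+c$ as maps. The birational maps $mx$ and $m\gamma x+c$ then have the same image, so $mx\sigma=m\gamma x+c$ for some $\sigma$. Hence $\gamma\in G$ and $p_2=\sigma p_1$.
\end{proof}

The group $G$ can be larger than $G_0$. This is the origin of case (ii) of Theorem \ref{main}. The abelian varieties in the next theorem are, up to isogeny, those studied by Kanev \cite{K}.

\begin{theorem}
\label{weyl}
Let $Z\subset\mathcal A_g$ be Hodge generic, and let $(X,G,M,x)$ be a primitive datum of rank $r$ on a very general member $A$. Then
$$\dim Z\le 2g+2r-3 .$$
If equality holds, then $G$ is an irreducible Weyl group with reflection representation $M$. The cover $\pi$ has $2g+2r$ very general branch points, all its local monodromies are reflections, and $x$ induces an isomorphism
$$H^1(A,\QQ)\simeq (H^1(X,\QQ)\otimes M)^G .$$
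\end{theorem}

The proof is completed in Section \ref{maximal}. The rest of the present section uses neither primitivity nor Hodge genericity.

\medskip

After enlarging the countable field of definition, we may assume that the datum is algebraic over the function field of $Z$. It then spreads out over a smooth irreducible variety $B$, generically finite over $Z$. The very general fibres are conjugate to the given one under automorphisms of $\CC$, so they are primitive if it is. Put
$$S=B\times{\rm PGL}_2,$$
where ${\rm PGL}_2$ changes the identification of $X/G$ with a fixed $\PP^1$, with coordinate $t$. Let $T$ be the tangent space of $S$ at a very general point. Let $\Theta$ and $\Omega$ be the tangent and cotangent bundles of $\PP^1$. The kernel of the differential of $S\to Z$ is
$$\fs=H^0(\PP^1,\Theta)\subset T,\qquad\hbox{and}\qquad \dim T=\dim Z+3 .$$

Fix a positive definite $G$-invariant form $(\ ,\ )$ on $M$ and extend it bilinearly. Set
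$$\cE=(\pi_*\mathcal O_X\otimes M)^G,\qquad
\cF=(\pi_*\Omega_X\otimes M)^G\otimes\Theta=\cE^\vee .$$
Let $\Sigma$ be the branch locus. Near $p\in\Sigma$ write $t-p=w^e$. Then $\cE$ has a basis of sections $w^am$, with $0\le a<e$ and $m$ an eigenvector of the inertia group. A basis of $\cF$ is obtained by replacing $w^a$ by $w^{a-e}$ whenever $a>0$. Thus $\cE\subset\cF$, and the space of principal parts
$$\Pi=\cF/\cE=\bigoplus_{p\in\Sigma}\Pi_p$$
is killed by functions vanishing on $\Sigma$. The dimension of $\Pi_p$ is the codimension of the invariants of inertia in $M$. Summing residues of $(\ ,\ )$ identifies $\Pi^*$ with $\Pi\otimes\Omega$. We denote this pairing by $\langle\ ,\ \rangle$.

The Hodge structure $H=(H^1(X,\CC)\otimes M)^G$ has $H^{1,0}=H^0(\cF\otimes\Omega)$. By $x^*$ it contains $H_A=H^1(A,\CC)$. Let $H'$ be the orthogonal complement of $H_A$, and write
$$H^{1,0}=V\oplus Y,\qquad V=H_A^{1,0},\quad Y=H'^{\,1,0}.$$
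Our main task will be to show that $Y=0$ in the case of equality.

Since $M^G=0$, we have $H^0(\cE)=0$. Hence $H^0(\cF)\subset\Pi$ and $H^{1,0}\subset\Pi^*$. Riemann--Roch gives $\dim\Pi=2\dim H^{1,0}+2r$. Let $U\subset\Pi$ be the annihilator of $Y$. It contains $H^0(\cF)$ by the residue theorem. For $0\ne q\in\fs$ we therefore have $qY\subset U$ and
\begin{equation}
\label{dim}
\dim U/qY=2g+2r .
\end{equation}

Let $E$ be the largest divisor on $\PP^1$ on which all sections in $V$ vanish. Let $\cD$ be the space of operators $V\to\Pi$ of the form
$$v\mapsto(\xi_pv)_{p\in\Sigma},$$
where $\xi_p$ is a germ of a section of $\Theta(E)$ at $p$. The $p$-component of such an operator is a multiple of one fixed operator $D_p$. A general $\omega\in V$ satisfies
\begin{equation}
\label{gen}
D_p\omega\ne0\quad\hbox{whenever}\quad D_p\ne0 .
\end{equation}
An element of $\cD$ is determined by its value on such an $\omega$.

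For $u\in\cD$ put $\theta(u)(v,v')=\langle v',uv\rangle$. This is a symmetric form on $V$. Suppose that $uV\subset U$ and $\theta(u)(v,\cdot)=0$. Then $uv$ annihilates $H^{1,0}$, so by Serre duality it is the principal part of a unique section
$$h(u,v)\in H^0(\cF).$$

To $u\in T$ we attach the element of $\cD$ defined by the negatives of the velocities of the branch points. We write $\nabla$ for Gauss--Manin connections.

\begin{lemma}
\label{variation}
For $u\in T$ we have $uV\subset U$, and $\theta(u)$ is the derivative of the period map of $A$, up to a constant factor. If $\theta(u)(v,\cdot)=0$, then $v$ has a unique first order extension $v_s\in V_s$ in the direction $u$ with $\nabla_uv_s=0$. For this extension
$$h(u,v)=\partial_u\int_0^{x_s}v_s ,$$
the derivative being taken with $t$ fixed.
\end{lemma}

\begin{proof}
For any extension $v_s$, the integral is a multivalued function $F$ on $X_s$ with values in $M_\CC$. Near a ramification point it is holomorphic in $(s,w)$, where $w^e=t-p(s)$. So $\partial_uF$ has principal part $uv$. Its differential is of the second kind and represents $\nabla_uv_s\in H_A$. By the reciprocity law, the cup product of this class with $y\in H^{1,0}$ is a constant times $\langle y,uv\rangle$. This gives the first two assertions and the existence of the extension. If $\nabla_uv_s=0$, then $\partial_uF$ is single valued and equivariant, so it equals $h(u,v)$.
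\end{proof}

In particular $\theta$ has kernel $\fs$ on $T$. The space $K=H^0(\Theta(E))$ contains $\fs$ and embeds in $\cD$, with $\theta(\xi)=0$ and $h(\xi,v)=\xi v$. It follows that $T$ embeds in $\cD$ too. We put
$$T^+=T+K\subset\cD .$$
Then $T^+V\subset U$, the kernel of $\theta$ on $T^+$ is $K$, and
$$\dim T^+=\dim T+\deg E .$$

For a subspace $W\subset V$ let $T_W$ and $T^+_W=T_W+K$ be the subspaces of $T$ and $T^+$ defined by $\theta(u)(W,\cdot)=0$. The next lemma is an infinitesimal form of Mumford's argument on zero-cycles \cite{Mu}. Formula (\ref{adjoint}) says that the adjoint form of Collino and Pirola \cite{CP} has trace zero.

\begin{lemma}
\label{beta}
Let $W$ be a plane with basis $\omega,\omega'$. For $u,u'\in T^+_W$ the function
$$\beta(u,u')=(h(u,\omega),h(u',\omega'))-(h(u,\omega'),h(u',\omega))$$
is constant on $\PP^1$, and
\begin{equation}
\label{adjoint}
(h(u,\omega),\omega')=(h(u,\omega'),\omega).
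\end{equation}
In particular $K$ lies in the radical of $\beta$.
\end{lemma}

\begin{proof}
The function $\beta(u,u')$ has at most simple poles on $\Sigma$. Its polar parts are those of $(\xi_p\omega,\xi'_p\omega')-(\xi_p\omega',\xi'_p\omega)=0$. In the same way the difference of the two sides of (\ref{adjoint}) is a holomorphic $1$-form on $\PP^1$.
\end{proof}

\begin{lemma}
\label{rank}
Let $\omega$ satisfy (\ref{gen}), let $0\ne q\in\fs$, and let $u\in T^+$ satisfy $u\omega\in qY$. Then the map $V\to U/qY$, $v\mapsto uv$, has rank at most $\dim U/(T^+\omega+qY)$.
\end{lemma}

\begin{proof}
Write $u\omega=qy$ and represent $u$ by germs $\xi_p$. For $v\in V$ we define $c\in\Pi^*$ such that
$$qc=uv,\qquad \langle c_p,D_p\omega\rangle=\langle y,D_pv\rangle\quad\hbox{for all }p .$$
If $q(p)\ne0$, take $c_p=\xi_pv/q$. The second identity follows from the symmetry $(\xi_pv/q,\xi'_p\omega)=(\xi_p\omega/q,\xi'_pv)$. If $q(p)=0$, the $p$-component of $u\omega$ vanishes, hence so does that of $u$. The first identity at $p$ then holds for every $c_p$, and the second can be solved by (\ref{gen}).

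For $u'\in T^+$ and $y'\in Y$ we get
$$\langle c,u'\omega\rangle=\langle y,u'v\rangle=0,\qquad
\langle c,qy'\rangle=\langle y',uv\rangle=0 .$$
So $uV\subset qI$, where $I$ is the annihilator of $T^+\omega+qY$. Since $I/Y$ is dual to $U/(T^+\omega+qY)$, the lemma follows.
\end{proof}

\section{Periods and the Ax--Schanuel theorem}
\label{periods}

In this section and the next we assume the hypotheses of Theorem \ref{weyl}. We use the following result of Bl\'azquez-Sanz, Casale, Freitag and Nagloo.

\begin{theorem}
\label{as}
Let $\mathcal P\to\cX$ be an algebraic principal $\mathbf G$-bundle with a flat connection whose Galois group is $\mathbf G$. Assume $\mathbf G$ connected and perfect. Let $\mathcal W\subset\mathcal P$ be an irreducible algebraic subvariety, and let $\mathcal C$ be an irreducible analytic germ contained in $\mathcal W$ and in a horizontal leaf. If
$$\dim\mathcal W<\dim\mathcal C+\dim\mathbf G,$$
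then the image of $\mathcal C$ lies in a subvariety of $\cX$ on which the Galois group is strictly smaller than $\mathbf G$.
\end{theorem}

\begin{proof}
See \cite{BCFN}, Theorem A. The group is sparse, as required there, because a Zariski dense Lie subalgebra contains the derived algebra.
\end{proof}

Our connections have regular singularities, so the Galois group is the Zariski closure of the monodromy. The use of Ax--Schanuel theorems to compute generic ranks is familiar from the Betti map \cite{ACZ}, \cite{G}. We need it in the following form.

\begin{lemma}
\label{tool}
Let $\cX$ be smooth and irreducible, with a map to $Z$. Let $\sigma$ be an algebraic section of a regular flat bundle $\LL$ on $\cX$, with connected perfect Galois group $\mathbf G$ and Lie algebra $\fg$. Assume:

(a) the Galois group remains $\mathbf G$ on every irreducible subvariety which passes through a very general point and is not contracted in $Z$;

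(b) at a general point, the image of $\nabla\sigma:T\cX\to\LL$ does not contain $\fg\sigma$.

Then, at a very general point, the kernel of $\nabla\sigma$ maps to zero in $TZ$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the $\mathbf G$-bundle of frames. The coordinates of $\sigma$ in a frame define an algebraic map $\Phi$ from $\mathcal P$ to a vector space. The image of $d\Phi$ is ${\rm im}(\nabla\sigma)+\fg\sigma$, and the restriction of $d\Phi$ to a leaf is $\nabla\sigma$. Through a very general point, let $\mathcal W$ be the component of the fibre of $\Phi$, and let $\mathcal C$ be the germ of the fibre of $\Phi$ on the leaf. Then $\mathcal C$ is smooth with tangent space $\ker\nabla\sigma$, and by (b)
$$\dim\mathcal W-\dim\mathcal C=\dim\mathbf G-\rk d\Phi+\rk\nabla\sigma<\dim\mathbf G .$$
By Theorem \ref{as} and (a), $\mathcal C$ is contracted in $Z$.
\end{proof}

Let $\MM=(\pi_*\CC\otimes M)^G$, and let $D\subset\PP^1$ be a finite set. Over a base on which $D\cup\Sigma$ has constant cardinality, the preimage of $H_A$ in $H^1_c(\PP^1-D,\MM)$ is a local system
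$$0\to\bigoplus_{d\in D}\MM_d\to N(D)\to H_A\to0 .$$
A form $v\in V$ has a canonical class $\tilde v\in N(D)$, given by its relative periods. By Lemma \ref{variation},
\begin{equation}
\label{flat}
\nabla_u\tilde v=0\quad\Longleftrightarrow\quad
\nabla_uv=0\ \hbox{ and }\ h(u,v)\hbox{ vanishes on }\pi^{-1}(D).
\end{equation}
We pass freely to finite covers of the base. We may thus choose a point of $X$ over each $d$, view $\MM_d$ as a subspace of $M_\CC$, and write $x(d)$ for the value of $x$ at that point.

\begin{lemma}
\label{monodromy}
Suppose that the base is irreducible, that $A$ varies on it, and that it contains a Hodge generic point. Then $N(D)$ has Galois group
$$\Sp(H_A)\ltimes\Hom(H_A,M'_\CC),$$
where $M'$ is the smallest rational subspace such that $(x(d))_{d\in D}$ lies in $A\otimes M'$ modulo torsion.
\end{lemma}

\begin{proof}
By the normality theorem \cite{An}, the connected algebraic monodromy group of $H_A$ is a nontrivial normal subgroup of $\Sp(H_A)$, hence all of it. The kernel of the map to $\Sp(H_A)$ is a rational $\Sp$-stable subspace, so it has the form $\Hom(H_A,M''_\CC)$. A rational linear form kills $M''$ exactly when the corresponding extension of $H_A$ splits. By the theorem of the fixed part \cite{An}, this happens exactly when the corresponding combination of the components of the $x(d)$ is torsion. Thus $M''=M'$.
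\end{proof}

This group is connected and perfect. The space $M'$ does not change on subvarieties through a very general point, so condition (a) of Lemma \ref{tool} holds for it.

Let $\cV\to S$ be the total space of the bundle with fibre $V$, and put
$$T_{\omega,q}=\{u\in T\mid u\omega\in qY\}.$$
If $u\omega=qy$, then $\theta(u)(\omega,\cdot)=0$ and $h(u,\omega)=qy$. By Lemma \ref{variation}, $u$ then lifts canonically to a tangent vector of $\cV$ along which $\nabla\omega=0$.

We study $T_{\omega,q}$ through the periods of $t\omega$ and of $\omega\log t$. Such periods occur as coordinates on spaces of covers in the work of Dubrovin \cite{D} and of Krichever--Phong \cite{KP}.

\begin{proposition}
\label{double}
If $\omega$ is general and $q$ has a double zero at a general point, then $T_{\omega,q}=0$. Consequently $\dim T\le 2g+2r$.
\end{proposition}

\begin{proof}
By the action of ${\rm PGL}_2$ we may take $q=\partial_t$ and $D=\{\infty\}$. On an open subset of $\cV$ consider
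$$\LL=N(D)\oplus N(D)^\vee,\qquad \sigma=(\tilde\omega,[t\omega]).$$
Here $N(D)^\vee=H^1(\PP^1-D,\MM)/H'$ contains $H_A$ as the kernel of the residue map. Since $x$ generates, $M'=M$. The residue of $t\omega$ is nonzero. Applying to $\sigma$ the elements of $\Hom(H_A,M_\CC)$ which kill $\omega$, we see that $\fg\sigma$ contains a hyperplane of $0\oplus H_A$.

Take a tangent vector of $\cV$, with image $u\in T$, along which $\nabla\tilde\omega=0$. Put $h=h(u,\omega)$. Then $h(\infty)=0$ and
$$\nabla[t\omega]=[t\,dh]=-[h\,dt].$$
If this class has no residue, then $h\,dt\in H^{1,0}$, and the class lies in $V$. So the image of $\nabla\sigma$ meets $0\oplus H_A$ in dimension at most $g<2g-1$. Hence Lemma \ref{tool} applies.

Now let $u\omega=qy$ with $y\in Y$. Then $h\,dt=y$, so $\nabla\sigma$ vanishes on the canonical lift of $u$. Thus $u=q'\in\fs$ and $q'\omega=qy$. As $\omega(\infty)\ne0$, we have $q'=cq$. Then $c\omega\in V\cap Y=0$, so $u=0$. The last assertion follows from (\ref{dim}).
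\end{proof}

This proves the inequality of Theorem \ref{weyl}. {\it From now on, until the end of Section \ref{maximal}, we assume}
$$\dim T=n:=2g+2r .$$
The pairs with $T_{\omega,q}\ne0$ then form a hypersurface $\Delta$ in the product $\PP(V)\times\PP(\fs)$ of the spaces of lines.

\begin{proposition}
\label{corank}
At a general point of each irreducible component of $\Delta$, the field $q$ has two distinct zeros and $\dim T_{\omega,q}=1$.
\end{proposition}

\begin{proof}
The first assertion follows from Proposition \ref{double}. So we may take $q=t\partial_t$ and $D=\{0,\infty\}$. The component then corresponds to an irreducible hypersurface $\cX\subset\cV$ dominating $B$. We shrink $\cX$ so that it is smooth, and so that $D\cap\Sigma$ and the orders of $\omega$ on $D$ are constant. On a component of $\Delta$ at least one zero of $q$ moves. We may therefore assume that, over a fixed point of $B$, the chosen point over $0$ moves on $X$.

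{\it The local system.} Let ${\rm Log}$ be the flat bundle on $\CC^*$ with basis $e,e'$, where $\nabla e=e'dt/t$ and $\nabla e'=0$. Let $\jmath$ be the inclusion of $\CC^*-\Sigma$ in $\PP^1$, and put
$$\hat H=H^1(\PP^1,\jmath_*(\MM\otimes{\rm Log})).$$
The local invariants at $d\in D$ are $\MM_d\otimes e'$. This gives an exact sequence
$$0\to H\to\hat H\to H^1_c(\CC^*,\MM)\to0 .$$
The system $\MM\otimes{\rm Log}$ is symplectic, so cup product is a nondegenerate symmetric form on $\hat H$. The subspace $H$ is isotropic, and $H^\perp/H=\MM_0\oplus\MM_\infty$. Up to a scalar, the induced form on the latter is
$$Q=(\ ,\ )_0-(\ ,\ )_\infty .$$
Indeed, a class in $H^\perp$ is represented by a form $\alpha\otimes e'$. If $\alpha$ has residue $m$ at $d$, a local primitive has $e$-component $m$ for $d=0$ and $-m$ for $d=\infty$. The residue formula for the cup product then gives $Q$.

Let $\LL=H'^{\perp}/H'$, the orthogonal being taken in $\hat H$. It is an orthogonal local system, and
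$$0\to H_A\to\LL\to N(D)\to0 .$$
The unipotent radical of the stabilizer of $H_A$ is an extension of the group $\Hom(H_A,\MM_0\oplus\MM_\infty)$ by $\wedge^2H_A$. Its commutator is
$$[a\otimes m,a'\otimes m']=Q(m,m')\,a\wedge a' .$$

We claim that $Q$ does not vanish on $M'$. The projection of $M'$ to the factor at $0$ is all of $M$, because $x$ generates. If $Q$ vanished on $M'$, positivity would make $M'$ the graph of some $\gamma\in{\rm GL}(M)$. Then $x(\infty)=\gamma x(0)$ modulo torsion. Restrict this relation to a curve, over a fixed very general point of $B$, along which the point over $0$ moves. Primitivity forces the two zeros of $q$ to coincide, which is absurd.

So the Galois group of $\LL$ is an extension of that of $N(D)$ by the whole of $\wedge^2H_A$. It is connected and perfect. The same commutator argument applies on subvarieties through a very general point, so condition (a) of Lemma \ref{tool} holds.

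{\it The section.} The form $\omega\otimes e$ is locally exact at every point of $\PP^1$. It therefore defines an algebraic section $\sigma$ of $\LL$, which lifts $\tilde\omega$. The space $\fg\sigma$ contains the hyperplane $(\wedge^2H_A)\sigma$ of the subsystem $H_A$.

Take a tangent vector of $\cX$ along which $\nabla\tilde\omega=0$, and put $h=h(u,\omega)$. By (\ref{flat}), $h\,dt/t$ is holomorphic on $X$, and
$$\nabla\sigma=[dh\otimes e]=-[h\,dt/t\otimes e'] .$$
Up to sign, this is the $V$-component of $h\,dt/t$. So the image of $\nabla\sigma$ meets $H_A$ in dimension at most $g$, and Lemma \ref{tool} applies.

{\it Conclusion.} Suppose that $u\omega=qy$ with $y\in Y$, and that the canonical lift of $u$ is tangent to $\cX$. Then $h\,dt/t=y$, so $\nabla\sigma=0$ along this lift. Thus $u=q'\in\fs$ and $q'\omega=qy$. Let $d\in D$. If $d$ is a branch point or a zero of $\omega$, this point stays at $d$ along $\cX$, so $q'(d)=0$. Otherwise $q'(d)=0$ follows from $q'\omega=qy$. Hence $q'$ is a multiple of $q$, and $u=0$ as before. Tangency to $\cX$ is one linear condition, so $\dim T_{\omega,q}\le1$.
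\end{proof}

\begin{proposition}
\label{two}
Let $W\subset V$ be a general plane. The radical of $\beta$ on $T^+_W$ is $K$. Moreover, the restriction to $W\times V$ of any symmetric form on $V$ is that of some $\theta(u)$, $u\in T$.
\end{proposition}

\begin{proof}
On an open subset of $\cV\times_S\cV$ take $\LL=N(\{0\})^{\oplus2}$ and $\sigma=(\tilde\omega,\tilde\omega')$. Here $M'=M$, so $\dim\fg\sigma=4g-1+2r$. The base has dimension $4g+2r$, and $\sigma$ is flat along the orbits of the stabilizer of $0$ in ${\rm PGL}_2$. So $\rk\nabla\sigma\le4g+2r-2$, and Lemma \ref{tool} applies. It shows that the kernel of
$${\rm ev}:T_W\to\MM_0\oplus\MM_0,\qquad u\mapsto(h(u,\omega)(0),\,h(u,\omega')(0))$$
lies in $\fs$. This kernel therefore has dimension $2$.

The form $\beta$ is the pull-back of a symplectic form on $\MM_0\oplus\MM_0$. By Lemma \ref{beta}, the image of ev is orthogonal to the line ${\rm ev}(\fs)$. Thus $\dim T_W\le2r+1$. On the other hand, the restrictions of symmetric forms to $W\times V$ form a space of dimension $2g-1$, so $\dim T_W\ge n-(2g-1)=2r+1$. Equality gives the second assertion. It also shows that ${\rm ev}(T_W)={\rm ev}(\fs)^\perp$, so the radical of $\beta$ on $T_W$ is $\fs$. Now use $T^+_W=T_W+K$.
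\end{proof}

\section{Families of maximal dimension}
\label{maximal}

We first account for the base divisor $E$. Let $\pr:H^{1,0}\to V$ be the projection with kernel $Y$, and put
$$L(E)=H^0(\mathcal O(E)),\qquad R=\{\rho\in L(E)\mid\rho V\subset Y\}.$$

\begin{lemma}
\label{scalar}
$L(E)=\CC\oplus R$. In particular $\dim R=\deg E$.
\end{lemma}

\begin{proof}
For $\rho\in L(E)$ put $\nu(v)=\pr(\rho v)$. For $u\in T$, the expression $\theta(u)(\nu v,v')=\langle\rho v,uv'\rangle$ is symmetric in $v$ and $v'$. By Proposition \ref{two}, $\nu v\cdot v'=v\cdot\nu v'$ in ${\rm Sym}^2V$ for general $v,v'$. So $\nu$ is a scalar.
\end{proof}

\begin{proposition}
\label{vanish}
$Y=0$.
\end{proposition}

\begin{proof}
{\it Step 1: a determinant.} The maps
$$\phi_{\omega,q}:T^+/qR\to U/qY,\qquad u\mapsto u\omega,$$
define a morphism of bundles of rank $n$ on $\PP(V)\times\PP(\fs)$. Its determinant is nonzero by Proposition \ref{double}, and it has bidegree $(n,\dim Y-\dim R)$.

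If $\dim Y=\dim R$, then $Y=R\omega$ for every $\omega\ne0$. If $R\ne0$, any two elements of $V-\{0\}$ then differ by a rational function $f$ with $fR=R$. Such an $f$ is constant, contrary to $g\ge3$. So $Y=0$ in this case.

Assume from now on that $\dim Y>\dim R$. The determinant then vanishes on an irreducible hypersurface $\Delta_1$ which dominates $\PP(V)$. It is a component of $\Delta$. Let $(\omega,q)$ be a general point of $\Delta_1$. In particular $\omega$ satisfies (\ref{gen}). Since $T$ has codimension $\dim R$ in $T^+$, Proposition \ref{corank} shows that $\phi_{\omega,q}$ has corank one. Let $u\in T^+-qR$ represent its kernel.

By Lemma \ref{rank}, the map $V\to U/qY$ given by $u$ has rank at most one. It is not zero. Otherwise $\theta(u)=0$, so $u\in K$, and $(u/q)V\subset Y$, that is $u\in qR$. Its kernel is therefore a hyperplane $V_\lambda\ni\omega$, with $\lambda\in\PP(V^*)$, and
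\begin{equation}
\label{hyperplane}
h(u,v)\in qY\qquad\hbox{for all }v\in V_\lambda .
\end{equation}
Let $\Lambda$ be the closure of the set of these $\lambda$. It is not a point, since $\omega$ is general. As $\dim\Delta_1=g$ and $\dim\PP(V_\lambda)=g-2$, the pairs $(\lambda,q)$ form an irreducible family of dimension at least $2$.

\medskip
{\it Step 2: there is a rational vector field $\xi$ such that $h(u,v)=\xi v$ for all $v\in V_\lambda$.} If $u\in K$ this is clear.

Suppose $\dim\Lambda\ge2$. Every subspace of codimension two in $\PP(V^*)$ meets $\Lambda$, so a general plane $W\subset V_\lambda$ is a general plane of $V$. The field $q$ moves, so it has a zero outside $\Sigma$. Evaluating $\beta$ there and using (\ref{hyperplane}), we see that $u$ is in the radical of $\beta$. So $u\in K$ by Proposition \ref{two}.

Suppose $\dim\Lambda=1$ and $u\notin K$. For fixed $\lambda$ the field $q$ moves in a curve. The space $T^+_{V_\lambda}/K$ embeds by $\theta$ in the line spanned by $\lambda^2$. Let $u_0$ represent a generator. For $v,v'\in V_\lambda$, the tensor
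$$\alpha(u)=v\otimes h(u,v')-h(u,v)\otimes v'$$
is linear in $u$ and vanishes on $K$. So $\alpha(u)$ is a nonzero multiple of $\alpha(u_0)$. By (\ref{hyperplane}), $\alpha(u_0)$ vanishes at the zeros of $q$ outside $\Sigma$, hence at infinitely many points. Thus $\alpha(u)=0$, which gives $\xi$.

\medskip
{\it Step 3: $V$ generates a sheaf of rank one.} Put $\rho=\xi/q$, so that $\rho V_\lambda\subset Y$. If $\rho\in L(E)$, then $\rho\in R$ by Lemma \ref{scalar}. Then $u=q\rho$, since both agree on $\omega$, and this was excluded. Hence $\rho$ has a pole not allowed by $E$. At such a point $V_\lambda$ is the kernel of the evaluation of $V$ in the fibre of $\cF\otimes\Omega(-E)$. As $\lambda$ varies we obtain infinitely many points at which this evaluation has rank one. Therefore
$$V=aV_0,$$
where $a:\mathcal O(d)\to\cF\otimes\Omega$ and $V_0\subset H^0(\mathcal O(d))$ has no base points. Moreover $\Lambda$ is the image of the map $z:\PP^1\to\PP(V^*)$ defined by $V_0$.

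For general $\lambda$, the fibre $z^{-1}(\lambda)$ is reduced and consists of general points of $\PP^1$. The base divisor of $V_\lambda$ is $E+z^{-1}(\lambda)$, and it bounds the poles of both $\xi$ and $\rho$.

\medskip
{\it Step 4: $\xi$ has a pole on $z^{-1}(\lambda)$.} Suppose not. Then the poles of $\rho$ on this fibre are zeros of $q$. Since $q$ moves while $\lambda$ is fixed, there is just one such pole, say $\tau$. So $\rho-c/(t-\tau)\in L(E)$ for some $c\ne0$. By Lemma \ref{scalar}, for general $\tau$ there is a scalar $\kappa(\tau)$ with
$$\pr\big(v/(t-\tau)\big)=\kappa(\tau)\,v\qquad\hbox{for all }v\in V\hbox{ vanishing at }\tau .$$
Choose coprime polynomials $f_1,f_2\in V_0$ of degree $d$, and set
$$v_\tau=a\big(f_1(t)f_2(\tau)-f_2(t)f_1(\tau)\big),\qquad b_\tau=v_\tau/(t-\tau).$$
Both $b_\tau$ and $tb_\tau$ are polynomials of degree $<d$ in $\tau$, with coefficients in $H^{1,0}$. From $\pr(b_\tau)=\kappa(\tau)v_\tau$ we see that $\kappa f_1$ and $\kappa f_2$ are polynomials of degree $<d$. Hence $\kappa=0$. But then
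$$\pr(tb_\tau)=\pr(v_\tau+\tau b_\tau)=v_\tau$$
has degree $d$ in $\tau$, a contradiction.

\medskip
{\it Step 5: $r=1$ and $z$ is birational onto $\Lambda$.} Let $\tau\in z^{-1}(\lambda)$ be a pole of $\xi$. It is a general point of $\PP^1$. Subtracting an element of $K$ from $u$ and $\xi$, we may assume that $u\in T$. This affects neither the pole at $\tau$ nor the identity of Step 2.

The conclusion of Step 3 holds at very general points of $S$, hence on an open set. Let $\iota_s$ be a local branch, near $\tau$, of the correspondence $z_s(t')=z_s(t)$. The identity is allowed. For nonzero $m,m'\in M_\ZZ^\vee$ consider the local maps to $A_s$
$$x_1(s,t)=m(x_s(t)),\qquad x_2(s,t)=m'(x_s(\iota_st)),$$
where we choose local sheets of $X_s$. Both have tangent direction $z_s(t)$. So
$$\partial_tx_2=\mu\,\partial_tx_1,$$
where $\mu(s,t)$ is holomorphic and nonzero near our general point.

Extend $v\in V_\lambda$ with $\nabla_uv_s=0$ and put $F_i=\int_0^{x_i}v_s$. Write a dot for $\partial_u$ and a prime for $\partial_t$. By Lemma \ref{variation} and Step 2,
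$$\dot F_1=\xi F_1',\qquad \dot F_2=\xi_2F_2',$$
where $\xi_2$ is meromorphic and independent of $v$. Differentiating $F_2'=\mu F_1'$ along $u$ gives
$$\mu(\xi_2-\xi)F_1''+\big((\mu\xi_2)'-\mu\xi'-\dot\mu\big)F_1'=0 .$$
As $v$ runs over $V_\lambda$, the functions $F_1'$ span a space of dimension $g-1\ge2$. So both coefficients vanish. Thus $\xi_2=\xi$ and
$$\dot\mu=\xi\mu' .$$
The left side is holomorphic at $\tau$, where $\xi$ has a pole. Hence $\mu'(\tau)=0$. Since $\tau$ is general, $\mu$ is independent of $t$.

The maps $x_1,x_2$ extend to the normalization $\Gamma$ of a component of $X\times_\Lambda X$. The periods of $x_1$ span $H_1(A,\QQ)$, so $\mu\in\End(A)\otimes\QQ=\QQ$. For $\iota={\rm id}$, the fact that $x$ generates gives $m'=\mu m$. Therefore $r=1$. For arbitrary $\iota$ we then have $xp_2=\gamma xp_1$ on $\Gamma$ with $\gamma\in\QQ^*$. Primitivity gives $\iota={\rm id}$.

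\medskip
{\it Step 6.} Now $\xi$ is a section of $\Theta(E+\tau)$ with a pole at $\tau$. Its germs along $\Sigma$ represent $u$, since both agree on $\omega$. For $v\in V-V_\lambda$ and $y\in Y$, the residue theorem gives
$$\Res_\tau(\xi v,y)=-\langle y,uv\rangle=0 .$$
As $r=1$ and $v(\tau)\ne0$, this means $y(\tau)=0$. The point $\tau$ is general, so $Y=0$. This contradicts $\dim Y>\dim R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weyl}]
The inequality is Proposition \ref{double}. In the case of equality, $H=H_A$ by Proposition \ref{vanish}, and $\dim\Pi=n$. The space $T$ injects into the space of velocities of the branch points. Every $\Pi_p$ is nonzero, because $M$ is faithful. Thus
$$n=\dim T\le|\Sigma|\le\sum_p\dim\Pi_p=n .$$
So there are $n$ branch points, they move freely, and each local monodromy fixes a hyperplane of $M$. Being rational and of finite order, it is a reflection. These reflections generate $G$, which is therefore a Weyl group. Finally, $x$ generates, so every irreducible summand of $M$ contributes a nonzero summand to $H$. Since $H=H_A$ is an irreducible rational Hodge structure, $M$ is irreducible.
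\end{proof}

\section{Curves of gonality $k$}
\label{gonal}

\begin{lemma}
\label{groups}
In the case of equality of Theorem \ref{weyl}, put $k=r+1$. Let $G_0\subset G$ be a subgroup such that $X/G_0$ is rational. Suppose that $G_0$ acts on $M$ as a transitive subgroup of $S_k$ acts on the sum zero hyperplane of $\QQ^k$. Then $G_0=S_k$. Either $G=G_0$, or $G$ is of type $G_2$ or $B_3$ and exactly two local monodromies lie outside $G_0$.
\end{lemma}

\begin{proof}
The reflections in $G_0$ are its transpositions. By transitivity they generate a group $(S_m)^{k/m}$ and are conjugate in $G_0$. If $m=k$, then $G_0=S_k$. Otherwise there are at most $k(k-2)/4$ of them. If $G=G_0$, then $G_0$ is generated by reflections, so $m=k$.

Suppose $G\ne G_0$, so that $r\ge2$. For $p\in\Sigma$, let $\varphi_p$ be the proportion of the conjugacy class of the local monodromy which lies in $G_0$. Riemann--Hurwitz for $X/G_0\to\PP^1$ gives
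\begin{equation}
\label{rh}
\sum_{p\in\Sigma}(1-\varphi_p)=4-\frac4{[G:G_0]}<4,\qquad|\Sigma|=2g+2r\ge10 .
\end{equation}

Assume that $G$ has one class of reflections. Then $\varphi_p>3/5$. As $G$ has at least $k(k-1)/2$ reflections, $m=k$. So the root system properly contains $A_r$. This is impossible for $A_r$ and for $D_r$, $r\ge4$. For $E_6,E_7,E_8$ the proportion would be $21/36$, $28/63$, $36/120$, each less than $3/5$.

So $G$ is of type $B_r$, $F_4$ or $G_2$. Each of its two classes of reflections is detected by a character with values $\pm1$, and so occurs a positive even number of times among the local monodromies. The group $G_0$ misses one class. By (\ref{rh}) this class occurs exactly twice, and the other has $\varphi>3/4$.

Suppose $m<k$. For $F_4$ and $G_2$ the number $k$ is prime, so $m=1$ and $\varphi=0$. For the class of $r(r-1)$ reflections in $B_r$ we get $\varphi\le(r+1)/4r$. The $r$ reflections of the other class commute, so there $m\le2$ and $\varphi\le(r+1)/2r$. None of these exceeds $3/4$. Hence $m=k$. Among these types only $G_2$ and $B_3$ contain a reflection subgroup of type $A_r$.
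\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X_0$ be the Galois closure of $C\to\PP^1$, with group $G_0\subset S_k$. Let $f_1,\dots,f_k:X_0\to A$ be the conjugates of $f$. Their sum is constant, and after a translation it is zero. So $(f_i)$ is an equivariant map to $A\otimes M_{0,\ZZ}$, where $M_0\subset\QQ^k$ is the sum zero hyperplane. As $\End(A)=\ZZ$, its image generates a translate of $A\otimes M_\ZZ$ for a subrepresentation $M\subset M_0$. Projecting to $M$ and using Lemma \ref{primitive}, we obtain a primitive datum $(X,G,M,x)$ of rank $r\le k-1$.

By Theorem \ref{weyl}, $\dim Z=2g+2k-5$ and $M=M_0$. So $G_0$ embeds in $G$. The curve $X/G_0$ is dominated by $X_0/G_0$, hence rational, and Lemma \ref{groups} applies.

If $G=S_k$, put $C'=X/S_{k-1}$. It is a simply branched $k$-sheeted cover with $2g+2k-2$ very general branch points, and $H^1(C')=H=H_A$. A multiple of $f$ factors through $C\to C'$. This is case (i).

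If $G$ is of type $B_3$, it permutes the six vectors $\pm e_i$ and the three lines they span. This defines covers $\tilde D\to D\to\PP^1$ of degrees $2$ and $3$. The $2g+4$ local monodromies in $G_0$ give the simple branch points of $D$, so $D$ has genus $g$. The two sign changes give the two branch points of $\tilde D\to D$. The anti-invariant part of $H^1(\tilde D)$ is $H$.

If $G$ is of type $G_2$, use instead the six roots which are fixed by reflections in $G_0$. All $2g+4$ local monodromies act on the three lines as transpositions, so again $D$ has genus $g$. The two outside $G_0$ act by $-1$ on the line they preserve. So $\tilde D\to D$ is branched at the unramified points of two ramified fibres. The anti-invariant part of the permutation representation is $M\oplus\chi$, where $\chi$ is the nontrivial character of $G/G_0$. As $X/G_0$ is rational, $\chi$ contributes no cohomology. In both cases we obtain (ii).
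\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
It is enough to show that $Z$ is Hodge generic. The assertions then follow from Theorem \ref{main} and Theorem \ref{np}(c). The hyperelliptic curve defines a datum of rank $1$, and we use the notation of Section \ref{covers}. Let $\Lambda\subset\PP(V^*)$ be the image of the map defined by the linear system $V$. It is an irreducible curve which spans $\PP(V^*)$.

We first show that $\lambda^2\in\theta(T)$ for $\lambda\in\Lambda$, following \cite{NP}, Section 4. Let $W\subset V$ be a plane and let $u\in T_W$. Since $r=1$, (\ref{adjoint}) says that $h(u,v)=\xi v$ for $v\in W$, with a rational vector field $\xi$. Its poles are bounded by the base divisor of $W$. If this divisor is $E$, then $u=\xi\in K$, so $u\in\fs$.

On the Grassmannian of planes, restriction of $\theta$ to $W\times V$ maps the trivial bundle with fibre $T/\fs$ to a bundle of the same rank $2g-1$, with determinant $\mathcal O(g-1)$. So this map degenerates in codimension at most one. By the previous paragraph it can degenerate only at planes contained in some $V_\lambda$, $\lambda\in\Lambda$. These planes form an irreducible divisor, and so it degenerates at all of them.

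Take $\lambda$ general and $W\subset V_\lambda$ general, and let $u\in T_W-\fs$. The spaces $W$ and $V_\lambda$ have the same base divisor, which agrees with $E$ near $\Sigma$. Hence $uv=\xi v\in H^0(\cF)$ for all $v\in V_\lambda$. So $\theta(u)$ is a nonzero multiple of $\lambda^2$.

Now identify $V^*$ with $H_A^{0,1}$ and $\mathfrak{sp}(H_A)$ with ${\rm Sym}^2H_A$. The complexified Lie algebra $\mathfrak h$ of the Hodge group of $A$ contains $\theta(T)$ and is stable under conjugation. For $\lambda,\mu$ in the cone over $\Lambda$, the bracket $[\lambda^2,\bar\mu^2]$ is a multiple of $\lambda\bar\mu$. By the Riemann relations this multiple is nonzero when $\mu$ is close to $\lambda$. These products span $H_A^{0,1}\cdot H_A^{1,0}=\mathfrak{gl}(V)$. Together with $\lambda^2$ and $\bar\lambda^2$ they generate $\mathfrak{sp}(H_A)$. So $\mathfrak h=\mathfrak{sp}(H_A)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
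Let $f:C\to JD$ be the normalization of a curve of gonality $\le k$. By Theorem \ref{main} the gonality is $k$, and we are in case (i). The map from $C$ to the normalization of the image of a multiple of $f$ is \'etale, so $C\to C'$ is \'etale.

By construction $C$ is the normalized pull-back of $C'\to\PP^1$ along a map $\psi:\PP^1\to\PP^1$. Every fibre of $C'\to\PP^1$ contains an unramified point, because the branching is simple and $k\ge3$. So $\psi$ is unramified, and $C=C'$. Thus $f$ induces an isogeny $JC\to JD$, and Theorem \ref{np}(c) applies. Conversely, a curve dominated by $D$ has gonality at most $k$.
\end{proof}

\end{document}
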